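\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\title{Coupled Dirac-harmonic maps from surfaces of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}{\bf Abstract}\end{center}
\begin{center}
\begin{minipage}{115mm}
We construct Dirac-harmonic maps $(\phi,\psi)$ with non-harmonic $\phi$ from closed spin surfaces of any positive genus. For every torus, and for a dense set of conformal structures in each higher genus, there are infinitely many into every closed non-flat Riemannian manifold. For a prescribed surface without harmonic spinors, they exist for an open dense set of metrics on any closed orientable manifold of dimension at least three. Among negatively curved metrics, the same holds for every prescribed surface of positive genus.

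{\bf Key words and phrases:} Dirac-harmonic map, holonomy, closed geodesic, theta characteristic

{\bf 2020 Mathematics Subject Classification:} 58E20, 53C27.
\end{minipage}
\end{center}

\section{Introduction}

A Dirac-harmonic map consists of a map $\phi:M\to N$ and a spinor field $\psi$ along it which together are critical for the action introduced in [5], a variant of the supersymmetric sigma model. It is called {\em coupled} if $\phi$ is not harmonic. The search for coupled solutions goes back to Jost, Mo and Zhu [8]. On closed domains their ansatz gives only harmonic maps [3], and so does index theory [2, 9]. Ammann [1] therefore asked whether coupled solutions on closed domains exist at all.

Examples were found recently by B\'ek\'esi [4] and by Jost and Zhu [10]. In [10] every spin torus is shown to admit coupled solutions into every closed non-flat {\em surface}, and [11] determines the homotopy classes that occur for tori and oriented target surfaces. Targets of higher dimension are reached there under special assumptions, such as the presence of a totally geodesic non-flat surface. These works leave open both domains of higher genus and general targets. Here we treat the two together. Write $E(\phi)=\frac12\int_M|d\phi|^2$. For arbitrary targets, we prove:

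\medskip
{\bf Theorem 1}\ {\em Let $M$ be a closed oriented surface of positive genus with a spin structure. There is a $C^\infty$-dense set of conformal structures on $M$, containing all of them if $M$ is a torus, with the following property. For every structure in this set and every closed non-flat Riemannian manifold $N$, there are null-homotopic coupled Dirac-harmonic maps $(\phi_k,\psi_k)$ from $M$ into $N$, for all large integers $k$, such that
$$
C^{-1}k\le E(\phi_k)\le Ck,\qquad \operatorname{diam}\phi_k(M)\le Ck^{-1/2}.
$$}

The dense set is explicit and does not depend on $N$. Neither hypothesis can be dropped: there are no coupled solutions into a flat manifold, and none from $S^2$ to $S^2$ [18].

Next we prescribe the conformal structure and let the metric of the target be generic. Spaces of metrics carry the $C^\infty$ topology.

\medskip
{\bf Theorem 2}\ {\em Let $M$ be a closed spin Riemann surface of genus at least two without non-zero harmonic spinors. Let $N$ be a closed orientable manifold of dimension at least three, and let $E_*>0$. Then for an open dense set of metrics $h$ on $N$ there is a coupled Dirac-harmonic map from $M$ into $(N,h)$ with $E(\phi)>E_*$. In particular, for a residual set of metrics there are infinitely many.}

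\medskip
The assumption on $M$ holds for a generic conformal structure when the spin structure is even [14]. In negative curvature it is not needed:

\medskip
{\bf Theorem 3}\ {\em Let $M$ be any closed spin Riemann surface of genus at least two, and let $N$ be a closed orientable manifold of dimension at least three. Then the conclusion of Theorem 2 holds within the space of metrics of negative sectional curvature on $N$.}

\medskip
We do not settle whether coupled solutions exist for {\em every} pair consisting of a surface of genus at least two and a closed non-flat target.

All our maps are built from a closed curve in $N$ and a harmonic map $M\to\R/\Z$. For Theorem 1 the curve is a shortest loop with a prescribed holonomy angle. This is an isoholonomic problem in the sense of Montgomery [15], and it replaces the curvature area used in [10] for target surfaces. The passage to higher genus uses holomorphic differentials with zeros of even order. For Theorems 2 and 3 the curve is a closed geodesic. By [1], a coupled solution can only occur where the kernel of the Dirac operator jumps. We tune the holonomy of the geodesic to produce such a jump, and show that coupled solutions appear when the tuning is slightly disturbed.

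\section{Dirac-harmonic maps}

Let $M$ be a closed Riemann surface with canonical bundle $K$. A spin structure is a holomorphic line bundle $S$ with $S^2=K$. Up to conformal weights, the half-spinor bundles are $S$ and $\bar S$, and the Dirac operator is the Cauchy--Riemann operator [7]. Thus $M$ has non-zero harmonic spinors if and only if $H^0(S)\ne0$.

Let $\phi:M\to(N,h)$. We extend the metric $\langle\cdot,\cdot\rangle$ and the curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ complex multilinearly to $V=\phi^{-1}TN\otimes\C$. A spinor field along $\phi$ is a pair $\psi=(t,\bar s)$ with $s,t\in\Gamma(S\otimes V)$. In a local coordinate $z$, with Euclidean area element $dA$, we identify $s$ and $t$ with their coefficients with respect to $dz^{1/2}$. After a constant factor is absorbed into $s$, the action of [5] is
$$
L(\phi,s,t)=E(\phi)+\re B(s,t),\qquad B(s,t)=\int_M\langle s,\nabla_{\bar z}t\rangle\,dA. \eqno(1)
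$$
The form $B$ is complex bilinear and skew-symmetric. Its radical is $H^0(S\otimes V)$.

\medskip
{\bf Lemma 2.1}\ {\em The triple $(\phi,s,t)$ is Dirac-harmonic if and only if}
$$
\nabla_{\bar z}s=\nabla_{\bar z}t=0,\qquad 4\nabla_{\bar z}\phi_z=\re\big(R(s,t)\phi_{\bar z}\big). \eqno(2)
$$

{\bf Proof}\ Varying $s$ and $t$ gives the first two equations. Now vary $\phi$ in a direction $v$, keeping $s$ and $t$ parallel. The derivative of $E$ is $-\int\langle4\nabla_{\bar z}\phi_z,v\rangle\,dA$, and that of $B$ is
$$
\int_M\langle s,R(v,\phi_{\bar z})t\rangle\,dA=\int_M\langle R(s,t)\phi_{\bar z},v\rangle\,dA. \eqno\Box
$$

The equations (2) do not change when $h$ is multiplied by a constant.

Let $\tilde M$ be the universal cover. A class $a\in H^1(M,\Z)$ is represented by a harmonic map $f:M\to\R/\Z$. We also write $f$ for its lift, so that $f\circ g=f+a(g)$ for each deck transformation $g$. A section $\sigma$ of $S$ over $\tilde M$ {\em has multiplier} $\chi$ if $g^*\sigma=\chi(g)\sigma$ for all $g$.

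\section{Dirac-harmonic maps from surfaces\ I}

We first solve the problem in dimension one. Equation (3) below is the Dirac-geodesic equation of [6].

\medskip
{\bf Proposition 3.1}\ {\em Let $N$ be closed and not flat. For every small $\beta>0$ there are a smooth closed curve $\gamma:\R/\Z\to N$, a real constant $\kappa$, and orthonormal parallel fields $X,Y$ along $\gamma:\R\to N$ such that $e=X+iY$ satisfies
$$
\nabla_x\gamma'=\kappa R(X,Y)\gamma'\not\equiv0,\qquad e(x+1)=e^{i\beta}e(x). \eqno(3)
$$
The curve has constant speed $\ell$, and $C^{-1}\beta\le\ell^2\le C\beta$.}

\medskip
{\bf Proof}\ Consider pairs $(\gamma,X)$, where $\gamma$ is an $H^1$ loop and $X$ is a unit vector at $p=\gamma(0)$. Let $P_\gamma$ be parallel transport around $\gamma$. We minimize $E(\gamma)$ under the constraint
$$
F(\gamma,X):=|P_\gamma X-X|^2=2-2\cos\beta. \eqno(4)
$$

In normal coordinates $w$ at $p$ and a radially parallel frame, the connection form is $\frac12R_p(w,dw)$ plus a smooth form vanishing to second order at $p$. Hence, if $\gamma$ has small length $\ell$, the dilated loops $\rho\gamma$, $\frac12\le\rho\le2$, satisfy
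$$
P_{\rho\gamma}=I-\rho^2\Omega+O(\ell^3),\qquad \partial_\rho P_{\rho\gamma}=-2\rho\,\Omega+O(\ell^3). \eqno(5)
$$
Here $\Omega=\frac12\int R_p(\gamma,\gamma')\,dx=O(\ell^2)$, and the bounds are uniform in $p$.

Choose a plane on which $R_p$ does not vanish, and apply (5) to small circles in it. By the intermediate value theorem, (4) holds for a pair with $E(\gamma)\le C\beta$. Parallel transport is continuous under weak $H^1$ convergence, so a minimizer $(\gamma,X)$ exists. It has $\ell^2\le C\beta$, and (4) and (5) give $\beta\le C\ell^2$. In particular, $\gamma$ is non-constant and too short to be a closed geodesic.

By (5),
$$
\partial_\rho F(\rho\gamma,X)|_{\rho=1}=4F+O(\ell^3\beta)=4\beta^2+O(\beta^{5/2})>0.
$$
So the constraint is regular, and $dE=\mu\,dF$ for some $\mu\in\R$. Since $\gamma$ is not a closed geodesic, $\mu\neq0$.

Varying $X$ gives $(P_\gamma+P_\gamma^{-1})X=2\cos\beta\,X$. Thus $X$ lies in a plane that $P_\gamma$ rotates by $\beta$. Complete $X$ to an orthonormal basis $X,Y$ of this plane with $P_\gamma e=e^{i\beta}e$, and extend both by parallel transport.

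Now vary $\gamma$ in a direction $v$, moving $X$ parallel along the path of the base point. Up to sign, the derivative of $P_\gamma$ is $P_\gamma\int_0^1R(v,\gamma')\,dx$, the integrand being transported back to $p$. Therefore
$$
dF(v)=\pm2\int_0^1\langle R(v,\gamma')X,P_\gamma^{-1}X\rangle\,dx=\pm2\sin\beta\int_0^1\langle R(X,Y)\gamma',v\rangle\,dx.
$$
As $X\wedge Y$ is periodic, $\gamma$ is a weak, hence smooth, solution of the equation in (3) on $\R/\Z$. Its speed is constant because $R(X,Y)$ is skew-symmetric. \hfill$\Box$

\medskip
Call a spin Riemann surface {\em admissible} if there are a non-constant harmonic map $f:M\to\R/\Z$, of class $a$, and a holomorphic section $\sigma$ of $S$ over $\tilde M$ such that
$$
\sigma^2=\partial f,\qquad \sigma\ \mbox{has multiplier}\ (-1)^a. \eqno(6)
$$

{\bf Proposition 3.2}\ {\em Let $M$ be admissible, and let $\gamma,e,\kappa$ satisfy (3) with $\beta=\pi/k$. Then
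$$
\phi=\gamma(kf),\qquad s=2ik\kappa\,\sigma\otimes e(kf),\qquad t=\sigma\otimes\bar e(kf) \eqno(7)
$$
is a coupled Dirac-harmonic map on $M$.}

\medskip
{\bf Proof}\ The fields $e(kf)$ and $\bar e(kf)$ are parallel and have multiplier $(-1)^a$. So $s$ and $t$ descend to $M$ and are holomorphic. Since $f$ is harmonic,
$$
4\nabla_{\bar z}\phi_z=4k^2|f_z|^2\,\nabla_x\gamma'=4k^2\kappa|f_z|^2R(X,Y)\gamma'.
$$
This does not vanish identically, because $f$ is onto and has finitely many critical points. On the other hand, $R(e,\bar e)=-2iR(X,Y)$ and $\sigma^2=f_z$, so
$$
R(s,t)\phi_{\bar z}=2ik\kappa f_z\cdot(-2i)\cdot kf_{\bar z}\,R(X,Y)\gamma'=4k^2\kappa|f_z|^2R(X,Y)\gamma'.
$$
Thus (2) holds. \hfill$\Box$

\section{Proof of Theorem 1 and Examples}

The deformation in the next lemma is the one that underlies period coordinates on strata of holomorphic differentials (see [13]).

\medskip
{\bf Lemma 4.1}\ {\em Every spin torus is admissible. On a closed spin surface of any positive genus, the admissible conformal structures are dense.}

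\medskip
{\bf Proof}\ On a torus, $dz^{1/2}$ is a section of $S$ over $\tilde M=\C$ with multiplier $(-1)^\varepsilon$ for some $\varepsilon\in H^1(M,\Z/2)$. Choose $a\ne0$ with $a\equiv\varepsilon$ mod $2$. Then $\partial f$ is a constant multiple of $dz$, and (6) follows.

In general, fix a complex structure. It has an odd theta characteristic, and this has a non-zero holomorphic section. In other words, for some $\varepsilon$ there is a holomorphic section $\sigma\not\equiv0$ of $S$ over $\tilde M$ with multiplier $(-1)^\varepsilon$. Then $\omega=\sigma^2$ is a holomorphic $1$-form on $M$ whose zeros have even order.

Choose closed real $1$-forms $\rho_j$ that vanish near these zeros and represent a basis of $H^1(M,\R)$. For small real $b_j$ put $\omega_b=\omega+\sum b_j\rho_j$. This form equals $\omega$ near the zeros, and $\omega_b\wedge\bar\omega_b\neq0$ away from them. So $\omega_b$ has type $(1,0)$ for a unique complex structure $J_b$, which depends smoothly on $b$. Being closed, $\omega_b$ is $J_b$-holomorphic.

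Its zeros still have even order, so it has a holomorphic square root $\sigma_b$ over $\tilde M$. We may take $\sigma_b$ continuous in $b$, and then its multiplier remains $(-1)^\varepsilon$.

The classes $[\re\omega_b]$ fill a neighbourhood of $[\re\omega]\ne0$. The classes $a/q$, with $q$ a positive integer and $a\equiv\varepsilon$ mod $2$, are dense in $H^1(M,\R)$. Hence $[q\re\omega_b]=a$ for such $a$ and $q$ and arbitrarily small $b$. Define $f$ by $df=q\re\omega_b$. Then $\partial f=\frac q2\omega_b$, and $\sqrt{q/2}\,\sigma_b$ satisfies (6). \hfill$\Box$

\medskip
{\bf Proof of Theorem 1}\ Take the set of admissible structures, and apply Propositions 3.1 and 3.2 with $\beta=\pi/k$. The map $\phi_k=\gamma(kf)$ has energy $k^2\ell^2E(f)$, and $\ell^2$ is comparable to $1/k$. Its image has diameter at most $\ell$, so it lies in a small ball and $\phi_k$ is null-homotopic. \hfill$\Box$

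\medskip
{\bf Example 1}\ Let $p:M\to\C/\Lambda$ be a holomorphic map all of whose local degrees are odd. Then $p^*dz$ has zeros of even order, and its square root defines a spin structure on $M$. Composing $p$ with a non-constant linear map to $\R/\Z$ with even periods shows that $M$ is admissible.

\medskip
{\bf Example 2}\ On the unit sphere, the boundary of a cap of area $\pi/k$ satisfies (3). So on every admissible surface
$$
\phi=(\sin\rho\cos2\pi kf,\ \sin\rho\sin2\pi kf,\ \cos\rho),\qquad\cos\rho=1-\frac1{2k},
$$
is the map part of a coupled solution. On tori these are latitude examples as in [4, 10].

\section{Closed geodesics with prescribed holonomy}

From now on $M$ has genus at least two, and $N$ is closed and orientable of dimension $n\ge3$.

Every closed Riemann surface of positive genus has an odd theta characteristic whose space of holomorphic sections is one-dimensional [16, Chapter IIIb, \S1]. So we can fix $\varepsilon\in H^1(M,\Z/2)$ such that the holomorphic sections of $S$ over $\tilde M$ with multiplier $(-1)^\varepsilon$ form a line $\C\sigma$. We also fix an integral class $a\equiv\varepsilon$ whose harmonic map $f_0$ satisfies
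$$
\partial f_0\notin\C\sigma^2,\qquad\int_M\sigma^2\,(f_0)_{\bar z}\,dA\ne0. \eqno(8)
$$
This is possible because each condition fails only on a proper linear subspace of $H^1(M,\R)$.

For $\tau\in\R$ let $H_\tau$ be the space of holomorphic sections of $S$ over $\tilde M$ with multiplier $e^{-i\tau a}$. Thus $H_0=H^0(S)$ and $H_{\pm\pi}=\C\sigma$.

\medskip
{\bf Lemma 5.1}\ {\em There is $\tau_*$ with $H_{\tau_*}=H_{-\tau_*}=0$.}

\medskip
{\bf Proof}\ Multiplication by $e^{i\tau f_0}$ identifies $H_\tau$ with the kernel of $\bar\partial-i\tau\bar\partial f_0$ on $S$. By Serre duality the cokernel is dual to $H_{-\tau}$. At $\tau=\pi$ both are lines, and the $\tau$-derivative of the operator induces between them a non-zero multiple of the integral in (8). So the operator is invertible for $\tau\ne\pi$ near $\pi$. \hfill$\Box$

\medskip
Let $\gamma:\R/\Z\to N$ be a closed geodesic of length $1$, with normal bundle $\nu$. The holonomy of $\nu$ lies in $SO(n-1)$. Hence $TN$ splits along $\gamma$ into parallel planes and a remainder $F$, as follows. The planes are spanned by parallel orthonormal pairs $X_j,Y_j$, and $e_j=X_j+iY_j$ satisfies $e_j(x+1)=e^{i\beta_j}e_j(x)$. The remainder is spanned by $\gamma'$ and, if $n$ is even, by one periodic parallel normal field. There is at least one plane because $n\ge3$.

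For a positive integer $k$ put $f=kf_0$, and consider the circle of harmonic maps
$$
\phi_c=\gamma(f+c),\qquad c\in\R/\Z.
$$
They all have the same energy $E_0=k^2E(f_0)$. Parallel transport along $\gamma$ identifies the bundles $\phi_c^{-1}TN$, with their connections, for nearby $c$. Suppose that
$$
k\beta_1\equiv\pi,\qquad k\beta_j\equiv\tau_*\quad(j\ge2)\qquad\mbox{mod }2\pi. \eqno(10)
$$
Then the space of holomorphic sections of $S\otimes V$ along $\phi_c$ is
$$
\K_c=\C s_+\oplus\C s_-\oplus\K^0,\qquad s_+=\sigma\otimes e_1,\quad s_-=\sigma\otimes\bar e_1,\quad\K^0=H^0(S)\otimes F.
$$
These spaces form a vector bundle over $\R/\Z$. We write $\xi\in\Lambda^2\K_c$ as
$$
\xi=\lambda\,s_+\wedge s_-+s_+\wedge u_-+u_+\wedge s_-+\zeta,\qquad u_\pm\in\K^0,\quad\zeta\in\Lambda^2\K^0. \eqno(11)
$$
Define a real-linear map $r_c$ on $\Lambda^2\K_c$ by $r_c(s\wedge t)=\re\big(R(s,t)\partial_{\bar z}\phi_c\big)$. Its values are normal to $\gamma$. For $H^1$ sections $y$ of $\phi_c^{-1}\nu$ put
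$$
J(c,y)=\int_M\big(|\nabla y|^2-|df|^2\langle R(y,\gamma')\gamma',y\rangle\big),
$$
$$
Q(c,y,\xi)=\frac12J(c,y)+\int_M\langle r_c(\xi),y\rangle\,dA.
$$
Critical points of $J$ and $Q$ are understood with respect to all variables, including $c$.

\medskip
{\bf Proposition 5.2}\ {\em Let $\mathcal U$ be a non-empty open set of metrics on $N$. After multiplying all metrics by a fixed constant, the following holds for all large $k$. Some $h_0\in\mathcal U$ has an embedded closed geodesic $\gamma$ of length $1$ such that

(i) the holonomy angles satisfy (10);

(ii) $\|r_c(\xi)\|_{L^2}\ge c_0(|\lambda|+|u_+|+|u_-|)$ for some $c_0>0$ and all $c$ and $\xi$;

(iii) if $H^0(S)=0$, every critical point of $J$ has $y=0$, and every critical point of $Q$ has $y=0$ and $\xi=0$.}

\medskip
{\bf Proof}\ Any metric in $\mathcal U$ has a prime closed geodesic, by the theorem of Lyusternik and Fet [12]. We first make it embedded (compare [17]). Near each of its finitely many multiple points, replace the strands by nearby disjoint geodesic segments, which is possible for $n\ge3$. Join these to the old curve along arcs that stay away from the multiple points. The new curve has $C^\infty$-small geodesic curvature, supported on those arcs. A $C^\infty$-small conformal change makes it a geodesic $\gamma$. We scale its length to $1$.

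Let $(x,y)$ be normal exponential coordinates along $\gamma$, and let $Dy$ be the covariant differential of $y$. We shall add to the metric tensors of the forms
$$
2\langle\Theta(x)y,Dy\rangle\,dx,\qquad-\mu(x)|y|^2dx^2,\qquad|y|^2\langle b(x),Dy\rangle\,dx, \eqno(12)
$$
multiplied by a fixed cut-off function. Here $\Theta$ is a skew endomorphism of $\nu$, $\mu$ is a function, and $b$ is a section of $\nu$. Each keeps $\gamma$ a unit speed geodesic.

The first replaces the normal connection $D$ by $D+\Theta\,dx$. The other two do not change the connection along $\gamma$. For a $2$-vector $\Xi$ at $\gamma(x)$, they add to $R(\Xi)\gamma'$ the terms
$$
-\mu\,\iota_{\gamma'}\Xi\qquad\mbox{and}\qquad\mathrm{const}\cdot\iota_b\Xi^\nu, \eqno(13)
$$
respectively. The constant is non-zero, and $\Xi^\nu$ is the component of $\Xi$ in $\Lambda^2\nu$.

(i) Let $\Theta$ be a constant rotation of each parallel plane. A change of size $O(1/k)$ achieves (10), and stays in $\mathcal U$ for large $k$.

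(ii) Evaluating $\xi$ pointwise gives a holomorphic section of $K\otimes\Lambda^2V$, which we also call $\xi$. Put $\Xi=\re(f_{\bar z}\xi)$, so that $r_c(\xi)=R(\Xi)\gamma'$. In a parallel frame over $\tilde M$, the function $\Xi$ is real-analytic and independent of $c$.

Suppose $\Xi=0$. Then $\xi/f_z$ is meromorphic with vanishing real part, hence constant. Its $e_1\wedge\bar e_1$ component is $\lambda\sigma^2/f_z$, so $\lambda=0$ by (8). The components coming from $u_\pm$ have the form $\sigma\chi/f_z$ with $\chi\in H^0(S)$. If one of them were a non-zero constant, $\sigma$ would have trivial multiplier. Then $H^0(S)=\C\sigma$ and $\partial f\in\C\sigma^2$, contrary to (8). Hence $\Xi=0$ implies $\lambda=0$ and $u_\pm=0$.

Let $\mathcal H$ be the real vector space of all such $\Xi$, and let $D_0$ be its dimension. By compactness, it suffices to arrange that $R(\Xi)\gamma'\not\equiv0$ along $\phi_c$ for all unit $\Xi\in\mathcal H$ and all $c\in[0,1]$. These pairs $(\Xi,c)$ form a compact manifold with boundary, of dimension $D_0$.

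Given one pair, choose $D_0+1$ points of $M$ at which $\Xi\neq0$ and $f$ takes distinct values. By (13), one component of $R(\Xi)\gamma'$ at each point can be varied freely, independently of the other points. The same perturbations work for nearby pairs. So finitely many perturbations suffice for all pairs. Within their span, the vanishing of $R(\Xi)\gamma'$ imposes $D_0+1$ independent conditions on $D_0$ parameters. By Sard's theorem, almost every perturbation in the span has the required property.

(iii) Now $\K^0=0$. Use the second tensor in (12) with a constant $\mu$. This leaves $r_c$ unchanged and replaces $J$ by $J-\mu\int|df|^2|y|^2$. Consider the quotient
$$
\mathcal R(c,y)=J(c,y)\Big/\int_M|df|^2|y|^2,\qquad y\neq0.
$$
A critical point of the new $J$ with $y\ne0$ has value $0$, by homogeneity. So it is a critical point of $\mathcal R$ with value $\mu$.

By (ii), the conditions $\int\langle r_c(\xi),y\rangle\,dA=0$, for all $\xi$, define a smooth subbundle of codimension two. In the same way, a critical point of the new $Q$ with $y\ne0$ gives a critical point, with value $\mu$, of the restriction of $\mathcal R$ to this subbundle. If $y=0$, then $r_c(\xi)=0$, and so $\xi=0$.

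Both $\mathcal R$ and its restriction are smooth and have Fredholm Hessians. Near each critical point, the Lyapunov--Schmidt method reduces them to smooth functions of finitely many variables with the same critical values. By Sard's theorem, almost every small $\mu$ is a regular value of both. \hfill$\Box$

\section{Dirac-harmonic maps from surfaces\ II}

Fix $k$, $h_0$ and $\gamma$ as in Proposition 5.2. Let $h_\delta$ be obtained from $h_0$ by the first perturbation in (12), chosen so that it only replaces $\beta_1$ by $\beta_1+\delta$. The maps $\phi_c$ are harmonic for $h_\delta$, with energy $E_0$.

We now reduce (2) to a finite-dimensional problem, for all metrics $h$ near $h_0$. Maps that are $H^2$-close to the circle $\{\phi_c\}$ are parametrized by
$$
\phi=\exp_{\phi_c}(\theta\gamma'+y),\qquad\int_M\theta=0,\quad y\in H^2(\phi_c^{-1}\nu),
$$
where the exponential map is that of $h_0$. We identify $(\phi^{-1}TN,h)$ isometrically with $(\phi_c^{-1}TN,h_0)$, using $h_0$-parallel transport and the positive square root of $h$ relative to $h_0$. Then $\nabla_{\bar z}$ differs from the operator along $\phi_c$ by a small skew-symmetric term of class $H^1$. Everything below is smooth in the map and spinor variables, and, with its derivatives, is continuous in $h$. Along $h_\delta$ it is also smooth in $\delta$.

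The unperturbed form $B$ is Fredholm with radical $\K_c$. Hence for each $s\in\K_c$ there is a unique $\hat s\in s+\K_c^\perp$ such that the perturbed form satisfies $B(\hat s,\cdot)=0$ on $\K_c^\perp$. Define a complex linear form $m$ on $\Lambda^2\K_c$, and a function $L_h$, by
$$
m(s\wedge t)=B(\hat s,\hat t),\qquad L_h(c,\theta,y,\xi)=E(\phi)+\re m(\xi).
$$

{\bf Lemma 6.1}\ {\em Let $\xi=s\wedge t$. Suppose that $m$ vanishes on $s\wedge\K_c+t\wedge\K_c$ and that $L_h$ is stationary in $(c,\theta,y)$. Then $(\phi,\hat s,\hat t)$ is a smooth Dirac-harmonic map.}

\medskip
{\bf Proof}\ The form $B(\hat s,\cdot)$ vanishes on $\K_c^\perp$ and on every $\hat u$ with $u\in\K_c$. So it vanishes identically, and the same holds for $\hat t$. This gives the first two equations in (2). It also shows that the variation of $\hat s$ and $\hat t$ does not contribute to the derivative of $m(\xi)$. Thus (1) is stationary in $\phi$. Smoothness follows by elliptic regularity. \hfill$\Box$

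\medskip
To first order, $m$ is the restriction of $B$ to $\K_c$. By the second variation formula for $E$ and the proof of Lemma 2.1,
$$
L_{h_0}=E_0+\frac12\int_M|d\theta|^2+Q(c,y,\xi)+\mbox{terms of third order}. \eqno(14)
$$
For $h=h_\delta$ and $\phi=\phi_c$, the connection is changed only in the plane of $e_1$, by $\delta\,df$ times a rotation. Hence
$$
m(\xi)=\delta\,d_0\lambda+O(\delta^2|\xi|), \eqno(15)
$$
where $d_0$ is a non-zero multiple of the integral in (8).

Let $Y_c$ be the span of the eigensections of $\nabla^*\nabla$ on $\phi_c^{-1}\nu$ with eigenvalues below a fixed bound. Choose the bound so that $J(c,\cdot)$ is coercive on $Y_c^\perp$ for all $c$. The gradient of $L_h$ in $(\theta,y)$ is a smooth map from $H^2$ to $L^2$. By (14) and the implicit function theorem, the equations for $\theta$ and for the $Y_c^\perp$-component of $y$ have a unique small solution. Substituting it into $L_h$ gives a smooth function
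$$
\Phi_h(c,w),\qquad w=(y',\xi)\in W_c:=Y_c\oplus\Lambda^2\K_c,
$$
defined near the zero section of the vector bundle $W\to\R/\Z$. If $\Phi_h$ is stationary in $(c,y')$, then $L_h$ is stationary in $(c,\theta,y)$. The derivative of $\Phi_h$ in $\xi$ is $\re m$. By (14),
$$
\Phi_{h_0}(c,w)=E_0+q(c,w)+O(|w|^3), \eqno(16)
$$
together with the corresponding estimates for derivatives. Here $q$ is the fibrewise quadratic function obtained by minimizing $Q$ over $Y_c^\perp$.

The form $q(c,\cdot)$ may be degenerate for some $c$, so we cannot simply eliminate $w$. We use the following lemma instead.

\medskip
{\bf Lemma 6.2}\ {\em Let $W$ be a Euclidean vector bundle over a circle. Let $q$ be a smooth fibrewise quadratic function on $W$ with no critical points off the zero section. Then there is $\eta>0$ such that every smooth function $G$ on $\{|w|\le1\}$ with $\|G-q\|_{C^1}<\eta$ has a critical point in $\{|w|<1\}$.}

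\medskip
{\bf Proof}\ Suppose $G$ has none. Put $\tilde G=q+\chi(G-q)$, where $\chi$ is a fixed cut-off function equal to $1$ for $|w|\le\frac12$ and to $0$ for $|w|\ge\frac34$. If $\eta$ is small, $\tilde G$ has no critical points on $W$.

Give $W$ a complete metric that is invariant under fibre dilations on $\{|w|\ge1\}$. There $|dq|\ge C^{-1}|w|^2$, so $|d\tilde G|$ has a positive lower bound on $W$. The flow of $-\nabla\tilde G/|\nabla\tilde G|^2$ then shows that every sublevel set of $\tilde G$ is a deformation retract of $W$. For large $A$, the set $\{\tilde G\le-A\}$ equals $\{q\le-A\}$.

Its preimage $Z$ in the universal cover $\R\times\R^p$ of $W$ is therefore non-empty and contractible. It is invariant under $w\mapsto-w$ and does not meet $\{w=0\}$. By contractibility, induction over hemispheres gives an equivariant map $S^p\to Z$. Projecting gives an odd map $S^p\to\R^p\setminus\{0\}$, which contradicts the Borsuk--Ulam theorem. \hfill$\Box$

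\section{Proofs of Theorems 2 and 3}

In both cases it suffices to show that any non-empty open set $\mathcal U$ of the metrics considered contains a non-empty open set of metrics with a coupled solution of energy greater than $E_*$. The statement on residual sets then follows by letting $E_*$ run through the integers. We apply Proposition 5.2 with $k$ so large that $E_0>2E_*$, where $E_*$ has been rescaled with the metrics. The solutions found below have energy close to $E_0$.

\medskip
{\bf Proof of Theorem 2}\ Here $\K^0=0$, so $\Lambda^2\K_c$ is the line spanned by $s_+\wedge s_-$. By Lemma 6.1, every critical point of $\Phi_h$ gives a Dirac-harmonic map, and $m=0$ there.

A critical point of $q$ with $w\ne0$ would give a critical point of $Q$ with $(y,\xi)\ne0$. Proposition 5.2 (iii) excludes this, so Lemma 6.2 applies to $q$. By (16), for small $\rho>0$ the function
$$
\rho^{-2}\big(\Phi_h(c,\rho w)-E_0\big)
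$$
is within $\eta/2$ of $q$ in $C^1$ when $h=h_0$. It is therefore within $\eta$ for all $h$ in a neighbourhood of $h_0$ depending on $\rho$. For each such $h$, the function $\Phi_h$ has a critical point with $|w|<\rho$. It remains to ensure that the corresponding map is not harmonic.

If that map is harmonic, then $(c,y')$ is a critical point of $\Phi_h(\cdot,\cdot,0)$, by the uniqueness in the reduction. Take $h=h_\delta$. Since the $\phi_c$ are harmonic with energy $E_0$,
$$
\Phi_{h_\delta}(c,y',0)=E_0+q_\delta(c,y')+O(|y'|^3)
$$
uniformly in $\delta$, where $q_\delta$ is quadratic in $y'$ and smooth in $\delta$. The statement on $J$ in Proposition 5.2 (iii) shows that $q_0$ has no critical points with $y'\ne0$. By homogeneity,
$$
|y'|\,|\partial_{y'}q_\delta|+|\partial_cq_\delta|\ge C^{-1}|y'|^2
$$
for small $\delta$. If $\rho$ was chosen small enough, it follows that $y'=0$, so the map is $\phi_c$. But for small $\delta\ne0$, (15) gives $m\ne0$ at $\phi_c$, a contradiction.

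Fix such a $\delta$, with $h_\delta$ in $\mathcal U$ and in the neighbourhood above. No critical point of $\Phi_{h_\delta}$ in the compact set $\{|w|\le\rho\}$ has a harmonic map part. By compactness, the same is true of $\Phi_h$ for all $h$ near $h_\delta$. Each of these metrics therefore admits a coupled Dirac-harmonic map. \hfill$\Box$

\medskip
{\bf Proof of Theorem 3}\ Now $h_0$ has negative curvature, and $df$ vanishes only at finitely many points. So $J(c,\cdot)$ is coercive for every $c$, and we may take $Y_c=0$. Then $\Phi_h$ is a function of $(c,\xi)$. By (14) and (15),
$$
\Phi_{h_\delta}(c,\delta\xi)=E_0+\delta^2G(c,\xi)+O(\delta^3), \eqno(17)
$$
uniformly for bounded $\xi$, where
$$
G(c,\xi)=\re(d_0\lambda)+\min_yQ(c,y,\xi).
$$
The minimum is a non-positive quadratic form in $\xi$, and it vanishes only when $r_c(\xi)=0$. By the proof of Proposition 5.2 (ii), it descends to a negative definite form on $\mathcal H$, depending continuously on $c$. Hence
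$$
G(c,\xi)\le|d_0||\lambda|-C^{-1}\big(|\lambda|^2+|u_+|^2+|u_-|^2\big). \eqno(18)
$$

Since $\K_c$ may be large, not every $\xi$ has the form $s\wedge t$. We restrict to the manifold $\mathcal C$ of pairs $(c,\xi)$ with $\xi$ decomposable and $\lambda\neq0$. In the notation (11), these are
$$
\xi=\lambda^{-1}(\lambda s_++u_+)\wedge(\lambda s_-+u_-),
$$
so $(\lambda,u_+,u_-)$ are coordinates on each fibre of $\mathcal C$. The tangent space of the fibre at $s\wedge t$ is $s\wedge\K_c+t\wedge\K_c$.

Taking $u_\pm=0$ and $\lambda$ a small positive multiple of $\bar d_0$, we find a value $G_*>0$ of $G$ on $\mathcal C$. Let
$$
\mathcal O=\{(c,\xi)\in\mathcal C:\ G(c,\xi)>G_*/2\}.
$$
By (18), on $\mathcal O$ the coordinates are bounded and $|\lambda|$ is bounded away from zero. So $\mathcal O$ has compact closure in $\mathcal C$, and $G=G_*/2$ on its boundary.

Fix a small $\delta\ne0$, and let $h$ be sufficiently close to $h_\delta$. By (17), the function $\Phi_h(c,\delta\xi)$ attains its maximum over $\overline{\mathcal O}$ at a point of $\mathcal O$. Write $\delta\xi=s\wedge t$ at that point. Then $\re m$ vanishes on the complex subspace $s\wedge\K_c+t\wedge\K_c$, and hence so does $m$. Lemma 6.1 gives a Dirac-harmonic map $(\phi,\hat s,\hat t)$.

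Finally, for $h=h_\delta$ we have
$$
\re\big(R(\hat s,\hat t)\phi_{\bar z}\big)=\delta\,r_c(\xi)+O(\delta^2)
$$
in $L^2$, uniformly on $\overline{\mathcal O}$. By Proposition 5.2 (ii) this is non-zero throughout $\overline{\mathcal O}$ when $\delta$ is small. It remains non-zero for $h$ near $h_\delta$. By (2), $\phi$ is not harmonic. \hfill$\Box$

\end{document}
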